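\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\title{Level sets of CMC graphs over convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the heights at which the level sets of a graph of constant mean curvature $H$, with zero boundary values on a bounded convex domain of $\R^n$, are forced to be convex. They are convex at every height $t\ge (n-1)/(nH)$, and convexity can fail at every smaller positive height. We also construct an unbounded convex domain on which no level set is convex. This answers a problem of L\'opez, in all dimensions. The main step is a sharp curvature estimate: over an arbitrary bounded domain, the region below the graph is a union of half-balls centred on the boundary hyperplane.

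\vspace{.1cm}\noindent{\it Mathematics Subject Classification:} Primary 53A10, Secondary 35J93, 35B50.

\vspace{.1cm}\noindent{\it Key words and phrases:} Constant mean curvature, Dirichlet problem, convex level sets, curvature estimates, inscribed balls.
\end{abstract}

\section{Introduction}

In what follows $n\ge2$ and $H>0$. An \emph{$H$-graph} over an open set $\Omega\subset\R^n$ is a function $u\in C^2(\Omega)\cap C^0(\overline\Omega)$ with
\begin{equation}\label{eq:cmc}
\M u:=\dvg\frac{Du}{\sqrt{1+|Du|^2}}=-nH\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .
\end{equation}
Its graph has constant mean curvature (CMC) $H$. We write
\[
r_H:=\frac{n-1}{nH}
\]
for the radius of the round cylinder $\mathbb S^{n-1}\times\R$ of mean curvature $H$.

We study when convexity of $\Omega$ passes to the level sets of $u$. For $\Delta u=-1$ in the plane it always does, by a theorem of Makar-Limanov \cite{ML}. For \eqref{eq:cmc} in the plane, Sakaguchi \cite{Sa} and McCuan \cite{Mc1} proved convexity of the level curves when $H$, or the enclosed volume, is small enough in terms of $\Omega$. Wang \cite{Wa} showed that the statement is false in general. L\'opez \cite[Problem 4.2]{Lo} then asked for a control, in terms of $H$, of which level curves are convex, and for an extension of Wang's example to unbounded domains. Our first two theorems answer both questions.

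\begin{theorem}\label{thm:convex}
Let $u$ be an $H$-graph over a bounded convex domain $\Omega\subset\R^n$, and let $r_H\le t<\max u$. Then $\{u>t\}$ is convex, its boundary is $\{u=t\}$, and this is a smooth hypersurface with positive principal curvatures. Moreover $D^2u$ is negative definite on $\{u\ge t\}$.
\end{theorem}

In particular, in the plane every level curve at height at least $1/(2H)$ is convex. No regularity or curvature condition is imposed on $\partial\Omega$. Below $r_H$, no height has this property.

\begin{theorem}\label{thm:example}
Let $n\ge2$ and $H>0$.
\begin{enumerate}
\item For each compact interval $J\subset(0,r_H)$ there is an $H$-graph $u$ over a smooth bounded convex domain such that $\{u>t\}$ is non-convex for all $t\in J$.
\item There is an $H$-graph $u$ over a smooth unbounded convex domain such that $\sup u=r_H$ and $\{u>t\}$ is non-convex for \textbf{every} $t\in(0,r_H)$.
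\end{enumerate}
\end{theorem}

Theorem \ref{thm:convex} rests on an estimate for the balls that fit on the mean convex side of the graph. This estimate does not need $\Omega$ to be convex. We always extend $u$ by zero outside $\Omega$.

\begin{theorem}\label{thm:balls}
Let $u$ be an $H$-graph over a bounded open set $\Omega\subset\R^n$. Then $u^2+|x|^2$ is a convex function on $\R^n$. For $x_0\in\Omega$ put
\[
y=x_0+u(x_0)Du(x_0),\qquad \rho=u(x_0)\sqrt{1+|Du(x_0)|^2}.
\]
Then the principal curvatures of the graph above $x_0$ are at most $1/\rho$, and
\begin{equation}\label{eq:inscribed}
u(x)^2+|x-y|^2\ge\rho^2\qquad\text{for all }x\in\R^n,
\end{equation}
with equality at $x_0$.
\end{theorem}

Geometrically, follow the normal line from a point of the graph down to the boundary hyperplane. The upper half-ball centred there and passing through the given point lies below the graph.

\begin{corollary}\label{cor:inradius}
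\begin{enumerate}
\item An $H$-graph over a bounded open set of inradius $R$ satisfies $u\sqrt{1+|Du|^2}\le R$.
\item Let $\Sigma\subset\R^{n+1}$ be a compact connected embedded hypersurface of constant mean curvature $H$, with boundary in $\{x_{n+1}=0\}$ and interior in $\{x_{n+1}>0\}$. Assume $\partial\Sigma\neq\emptyset$ and let $h=\max_\Sigma x_{n+1}$. Then the region enclosed by $\Sigma$ and the hyperplane contains an open ball of diameter $h$.
\end{enumerate}
\end{corollary}

\begin{remark}
Both parts are optimal. Hemispheres give equality everywhere in the first, and no ball in the second can have diameter larger than $h$. The divergence theorem gives $R\le1/H$, so the first part sharpens the classical estimate $u\sqrt{1+|Du|^2}\le1/H$ that underlies Serrin's height bound \cite{Se}. Results like the second part, with a smaller ball, go back to Korevaar and Kusner \cite{KK}.

If $\Omega$ is convex and $\max u>r_H$, Theorem \ref{thm:convex} shows that the maximum is attained at a single, nondegenerate point. We do not decide whether $u$ can have other critical points, below height $r_H$, when $n\ge3$.
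\end{remark}

Our proof of Theorem \ref{thm:balls} is close in spirit to the inscribed radius estimates of Andrews \cite{An2}, Brendle \cite{Br} and Andrews--Li \cite{AL}. As there, the decisive term comes from the Codazzi equations. We extract it by varying the test vector, as in Andrews' maximum principle for tensors \cite{An1}. The function that we maximise is obtained from a classical subharmonic function, used by McCuan \cite{Mc2} for spherical reflection, by replacing the mean curvature with the largest principal curvature. Convexity of $u^2+|x|^2$ is familiar from hyperbolic geometry, where it expresses local convexity of a graph in the half-space model \cite{GSS}.

Section \ref{sec:prelim} collects standard facts. Theorem \ref{thm:balls} and its corollary are proved in Section \ref{sec:curv}, Theorem \ref{thm:convex} in Section \ref{sec:level}, and Theorem \ref{thm:example} in Section \ref{sec:ex}.

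\section{Preliminaries}\label{sec:prelim}

Points of $\R^{n+1}$ are written $X=(x,z)$ with $x\in\R^n$. Let $\Sigma$ be a hypersurface with unit normal $N$, induced metric $g$ and shape operator $A=dN$. We identify $A$ with the associated bilinear form. Thus $A=g$ on the unit sphere with its outward normal, and $\Sigma$ has constant mean curvature $H$ if $\tr A=nH$. We denote by $\lambda$ the largest eigenvalue of $A$. It is continuous and $\lambda\ge H$.

\begin{lemma}\label{lem:id}
Let $\Sigma$ have constant mean curvature $H$. Put $\zeta=\la X,N\ra$ and let $X^\top$ be the tangential part of $X$. Then $\nabla A$ is totally symmetric and
\begin{gather*}
\nabla\tfrac12|X|^2=X^\top,\qquad \Delta\tfrac12|X|^2=n-nH\zeta,\\
\nabla\zeta=AX^\top,\qquad \Delta\zeta=nH-|A|^2\zeta,\qquad \Delta A=nHA^2-|A|^2A .
\end{gather*}
\end{lemma}

\begin{proof}
The symmetry of $\nabla A$ is the Codazzi equation, and it gives $\dvg A=0$. The gradient formulas are immediate. Taking their divergences and using $\nabla X^\top=g-\zeta A$ gives the two scalar Laplacians. The last formula is Simons' identity for constant mean curvature.
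\end{proof}

On the graph of a function $u$ we use the upward normal, and write $\nu=(1+|Du|^2)^{-1/2}$ for its vertical component. In the coordinates $x$,
\begin{equation}\label{eq:graph}
g=I+Du\otimes Du,\qquad A=-\nu D^2u,\qquad \tr A=-\M u .
\end{equation}
We use the comparison principle for $\M$ on bounded domains \cite[Theorem 10.1]{GT}. An $H$-graph is smooth in $\Omega$. If $\Omega$ is bounded it is also positive there, because $\M u<0$ rules out an interior minimum.

\begin{lemma}\label{lem:exist}
Let $\Omega$ be a smooth bounded domain. Suppose that $U_\pm\in C^2(\overline\Omega)$ vanish on $\partial\Omega$ and satisfy $\M U_+\le-nH\le\M U_-$. Then there is an $H$-graph $u$ over $\Omega$, and $U_-\le u\le U_+$.
\end{lemma}

\begin{proof}
By \cite[Theorem 13.8]{GT}, existence follows from a uniform $C^1$ bound for solutions $u_\tau\in C^{2,\alpha}(\overline\Omega)$ of $\M u_\tau=-\tau nH$ with zero boundary values, where $0\le\tau\le1$. Comparison gives $0\le u_\tau\le U_+$. This bounds $u_\tau$ in $\Omega$ and $Du_\tau$ on $\partial\Omega$. Each first derivative of $u_\tau$ solves a linear elliptic equation with no zeroth order term, so it is bounded by its boundary values. Hence $u$ exists, and the inequalities follow by comparison.
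\end{proof}

\section{Curvature estimate and inscribed balls}\label{sec:curv}

We first prove a maximum principle on star-shaped hypersurfaces. Graphs are then handled by sending the centre to infinity.

\begin{proposition}\label{prop:max}
Let $\Sigma\subset\R^{n+1}$ be a smooth compact connected hypersurface with non-empty boundary and constant mean curvature $H>0$. Suppose that $\la X-o,N\ra>0$ on $\Sigma$ for some $o\in\R^{n+1}$. Then
\[
\Psi=\frac12|X-o|^2-\frac{\la X-o,N\ra}{\lambda}
\]
satisfies $\max_\Sigma\Psi=\max_{\partial\Sigma}\Psi$.
\end{proposition}

\begin{proof}
Translate so that $o=0$. Then $\Psi=\frac12|X|^2-\zeta/\lambda$ with $\zeta>0$. Let $m=\max_\Sigma\Psi$, and assume that $m$ is attained at an interior point $p$.

\begin{claim}\label{cl:umbilic}
$\lambda(p)=H$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:umbilic}]
Put $q=\frac12|X|^2-m$. Then $q\le\zeta/\lambda$ with equality at $p$, so $q>0$ near $p$. There we define the smooth quantities
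\[
f=\frac{\zeta}{q},\qquad T=fg-A,\qquad Y=\frac{X^\top}{q}.
\]
We have $f\ge\lambda$, with equality at $p$. Hence $T\ge0$ near $p$, and there is an orthonormal basis $e_1,\dots,e_n$ of $T_p\Sigma$ with $Ae_1=\lambda e_1$ and $Te_1=0$.

By Lemma \ref{lem:id},
\begin{equation}\label{eq:gradf}
\nabla f=\frac{AX^\top-fX^\top}{q}=-TY,
\end{equation}
and
\begin{equation}\label{eq:lapf}
\begin{split}
\Delta f&=\frac{\Delta\zeta-f\Delta q}{q}-2\la\nabla f,Y\ra\\
&=\frac{n(H-f)}{q}+nHf^2-|A|^2f+2T(Y,Y).
\end{split}
\end{equation}
At $p$ we have $f=\lambda$ and $(\Delta A)(e_1,e_1)=nH\lambda^2-|A|^2\lambda$. Subtracting this from \eqref{eq:lapf} gives
\begin{equation}\label{eq:lapT}
(\Delta T)(e_1,e_1)=\frac{n(H-\lambda)}{q}+2T(Y,Y)\qquad\text{at }p .
\end{equation}

Let $Z=-Y(p)+\la Y(p),e_1\ra e_1$. Choose a smooth tangent vector field $V$ near $p$ such that, at $p$,
\[
V=e_1,\qquad \nabla_{e_1}V=Z,\qquad \nabla_{e_i}V=0\quad(i\ge2).
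\]
The function $\varphi=T(V,V)$ is non-negative and vanishes at $p$. All remaining computations are at $p$. Since $Te_1=0$, the condition $\nabla\varphi=0$ gives $(\nabla_ZT)(e_1,e_1)=0$, that is,
\[
(\nabla_ZA)(e_1,e_1)=\la\nabla f,Z\ra .
\]
Using in turn $Z\perp e_1$, the Codazzi equation and \eqref{eq:gradf}, we get
\[
(\nabla_{e_1}T)(Z,e_1)=-(\nabla_{e_1}A)(Z,e_1)=-(\nabla_ZA)(e_1,e_1)=T(Y,Z).
\]
Also $T(Y,Z)=-T(Y,Y)$ and $T(Z,Z)=T(Y,Y)$, again because $Te_1=0$. Therefore
\begin{align*}
0\le\Delta\varphi&=(\Delta T)(e_1,e_1)+4(\nabla_{e_1}T)(Z,e_1)+2T(Z,Z)+2T(\Delta V,e_1)\\
&=(\Delta T)(e_1,e_1)-2T(Y,Y)\\
&=\frac{n(H-\lambda)}{q},
\end{align*}
where the last line is \eqref{eq:lapT}. Since $q>0$ and $\lambda\ge H$, the claim follows.
\end{proof}

Now consider the smooth function $\Phi=\frac12|X|^2-\zeta/H$. As $\zeta>0$ and $\lambda\ge H$, we have $\Phi\le\Psi\le m$ on $\Sigma$. By the claim, $\Phi(p)=m$. Lemma \ref{lem:id} gives
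\[
\Delta\Phi=\frac{|A|^2-nH^2}{H}\,\zeta\ge0 .
\]
By the strong maximum principle $\Phi\equiv m$. Hence $\Psi\equiv m$, and the maximum is attained on $\partial\Sigma$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:balls}]
We begin with the curvature estimate
\begin{equation}\label{eq:curv}
u\lambda\le\nu\qquad\text{in }\Omega .
\end{equation}
Fix $x_0\in\Omega$ and a regular value $\ve\in(0,u(x_0))$ of $u$. The set $\{u\ge\ve\}$ is a compact subset of $\Omega$ with smooth boundary. Let $\Sigma$ be the graph over its component containing $x_0$. Since $\nu$ has a positive minimum on $\Sigma$, Proposition \ref{prop:max} applies with $o=(0,-L)$ for all large $L$. For this centre,
\[
\frac{\Psi-L^2/2}{L}=z-\frac{\nu}{\lambda}+\frac1L\Big(\frac12|X|^2-\frac{\la X,N\ra}{\lambda}\Big).
\]
Letting $L\to\infty$, we obtain
\[
\max_\Sigma\Big(z-\frac\nu\lambda\Big)=\max_{\partial\Sigma}\Big(z-\frac\nu\lambda\Big)\le\ve .
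\]
By Sard's theorem $\ve$ can be taken arbitrarily small, which proves \eqref{eq:curv}. Since $\rho=u/\nu$, this is the stated bound on the principal curvatures.

Next put $v=\frac12(u^2+|x|^2)$, a continuous function on $\R^n$. By \eqref{eq:graph} and \eqref{eq:curv},
\[
D^2v=g-\frac{u}{\nu}A\ge0\qquad\text{in }\Omega .
\]
So near each point of $\Omega$, the function $v$ lies above its tangent plane at that point. At a point $x_1\notin\Omega$, it lies above the tangent plane of $\frac12|x|^2$ at $x_1$, and agrees with that plane at $x_1$. Thus $v$ is locally supported from below by an affine function at every point of $\R^n$.

This implies that $v$ is convex. Otherwise, on some segment, $v$ minus an affine function would vanish at the ends and have a positive maximum. At the first point where this maximum is attained, the local support would force the difference to be locally constant, which is absurd.

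Finally, $Dv(x_0)=y$. The convex function $2v(x)-2\la y,x\ra+|y|^2=u(x)^2+|x-y|^2$ therefore has its minimum at $x_0$, where its value is $\rho^2$. This is \eqref{eq:inscribed}.
\end{proof}

\begin{definition}\label{def:inscribed}
The half-ball
\[
B(y,\rho)=\{(x,z):|x-y|^2+z^2\le\rho^2,\ z\ge0\}
\]
is \emph{inscribed} if \eqref{eq:inscribed} holds. In this case $z\le u(x)$ on $B(y,\rho)$, and the open ball $\{|x-y|<\rho\}$ is contained in $\Omega$.
\end{definition}

\begin{proof}[Proof of Corollary \ref{cor:inradius}]
An inscribed half-ball has radius at most $R$, so the first part follows from Theorem \ref{thm:balls}.

For the second part, let $W$ be the enclosed region. We use the standard consequence of Alexandrov reflection in horizontal hyperplanes (see \cite{Me, KK}). The set $\Sigma\cap\{z>h/2\}$ is the graph of $h/2+u$ for an $H$-graph $u$ over a bounded open set. The region between this graph and $\{z=h/2\}$ lies in $W$, and so does its mirror image in that hyperplane. At a maximum point of $u$, Theorem \ref{thm:balls} gives an inscribed half-ball of radius $h/2$. Together with its mirror image, it forms the required ball.
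\end{proof}

\section{Level set analysis}\label{sec:level}

Convexity of $\Omega$ enters through the following lemma. It is an elementary instance of the convex envelope method \cite{ALL}.

\begin{lemma}\label{lem:hull}
Let $u$ be an $H$-graph over a bounded convex domain $\Omega$. Let $B_0=B(y_0,\rho_0)$ and $B_1=B(y_1,\rho_1)$ be inscribed, with $\rho_0\ge r_H$ and $\rho_1>r_H$. Then $z\le u(x)$ on the convex hull of $B_0\cup B_1$.
\end{lemma}

\begin{proof}
For $\tau\in[0,1]$ put $y_\tau=(1-\tau)y_0+\tau y_1$ and $\rho_\tau=(1-\tau)\rho_0+\tau\rho_1$. Then
\[
B_\tau:=B(y_\tau,\rho_\tau)=(1-\tau)B_0+\tau B_1,
\]
and the convex hull is the compact set $K=\bigcup_\tau B_\tau$. Suppose that $m=\max_K(z-u(x))$ is positive, and let it be attained at $P=(x,z)\in B_\tau$.

Since $B_0$ and $B_1$ are inscribed, $P$ belongs to neither of them. Hence $0<\tau<1$ and $\rho_\tau>r_H$. Also $z>0$, so $|x-y_\tau|<\rho_\tau$, and convexity of $\Omega$ gives $x\in\Omega$. The graph $\Sigma$ of $u+m$ is therefore smooth near $P$. It passes through $P$ and lies above $K$.

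The point $P$ lies on the spherical part of $\partial B_\tau$, as otherwise we could increase $z$ inside $K$. So that hemisphere touches $\Sigma$ from below at $P$. It follows that $P=(y_\tau,0)+\rho_\tau N$, where $N$ is the upward normal of $\Sigma$ at $P$, and that all principal curvatures of $\Sigma$ at $P$ are at most $1/\rho_\tau$.

The points $(y_\sigma,0)+\rho_\sigma N\in B_\sigma$, for $0\le\sigma\le1$, form a segment in $K$. It is not a single point, because $P\notin B_0$. This segment lies below $\Sigma$ and touches it at the interior point $P$. Hence it is tangent to $\Sigma$ at $P$, and $A\le0$ in its direction. The smallest principal curvature at $P$ is thus non-positive, so
\[
nH\le\frac{n-1}{\rho_\tau}<\frac{n-1}{r_H}=nH,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Let $x_0,x_1\in\Omega$ satisfy $u(x_0)\ge r_H$ and $u(x_1)>r_H$. By Theorem \ref{thm:balls}, each point $(x_i,u(x_i))$ lies in an inscribed half-ball of radius at least $u(x_i)$. Lemma \ref{lem:hull} then gives
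\begin{equation}\label{eq:concave}
u\big((1-\tau)x_0+\tau x_1\big)\ge(1-\tau)u(x_0)+\tau u(x_1),\qquad0\le\tau\le1 .
\end{equation}
Hence $\{u>t\}$ is convex for every $t\ge r_H$.

Now let $r_H\le t<\max u$ and $u(x_0)=t$, and take for $x_1$ a maximum point of $u$. By \eqref{eq:concave}, $\la Du(x_0),x_1-x_0\ra>0$. So $t$ is a regular value, and $\{u=t\}$ is the smooth boundary of $\{u>t\}$.

At each point of $\{u\ge t\}$ we now have $u>r_H$ or $Du\ne0$. In both cases $\rho=u\sqrt{1+|Du|^2}>r_H$. By Theorem \ref{thm:balls}, the smallest principal curvature of the graph is at least
\[
nH-\frac{n-1}{\rho}>0 .
\]
By \eqref{eq:graph}, $D^2u$ is negative definite there. In particular $\{u=t\}$ has positive principal curvatures.
\end{proof}

\section{The examples}\label{sec:ex}

This section proves Theorem \ref{thm:example}. After scaling we may assume that $r_H=1$, so the equation reads $\M u=-(n-1)$. Write $x=(s,y)\in\R\times\R^{n-1}$.

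The idea is the following. Over a straight tube $\{|y|<w\}$ with $w<1$, a solution is $\sqrt{1-|y|^2}-\sqrt{1-w^2}$. The radius of its level set at a fixed height has a square root singularity at $w=1$, and near there it is not a concave function of $w$. We shall let $w$ tend to $1$ very slowly along the tube, and linearly on long stretches.

\subsection{Barriers and the choice of domain}

For $0<d\le1$ and $|y|^2\le1-d$, put
\[
F_\pm(d,y)=\sqrt{1\mp\tfrac12d^2-|y|^2}-\sqrt{d\mp\tfrac12d^2}.
\]
The radicands are at least $d/2$, so $F_\pm$ are smooth in a neighbourhood of this set. They vanish where $|y|^2=1-d$, and $0<F_\pm<1$ where $|y|^2<1-d$.

\begin{lemma}\label{lem:barrier}
There is a function $\mu:(0,1]\to(0,\infty)$, bounded away from zero on compact subsets, with the following property. If $d(s)\in(0,1]$ is smooth and $|d'|+|d''|\le\mu(d)$, then the functions $U_\pm(s,y)=F_\pm(d(s),y)$ satisfy
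\[
\M U_+\le-(n-1)\le\M U_-\qquad\text{where }|y|^2\le1-d(s).
\]
\end{lemma}

\begin{proof}
The quantity $\M U_\pm$ is a continuous function of $(d,y,d',d'')$. When $d'=d''=0$ it takes the value for a round cylinder of radius $(1\mp\frac12d^2)^{1/2}$, namely $-(n-1)(1\mp\frac12d^2)^{-1/2}$. Both inequalities are strict in that case. The lemma follows by uniform continuity on the compact sets $\{2^{-k}\le d\le1,\ |y|^2\le1-d\}$.
\end{proof}

For $j\ge2$ let $\eta_j=4^{-j}$ and $I_j=[1-4\eta_j,1-2\eta_j]$.

\begin{lemma}\label{lem:profile}
There is an increasing concave bijection $w:[0,\infty)\to[0,1)$, smooth on $(0,\infty)$, such that:
\begin{enumerate}
\item $w^2$ is a linear function of $s$ near $s=0$;
\item $w$ is affine on each interval $w^{-1}(I_j)$;
\item $d=1-w^2$ satisfies $|d'|+|d''|\le\mu(d)/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose smooth non-increasing functions $\beta$ and $\beta_j$, $j\ge2$, on $(0,1)$ as follows. Let $\beta(w)=1/(4w)$ for $w\le1/8$ and $\beta(w)=1$ for $w\ge1/2$. Let $\beta_j(w)=1$ for $w\le1-2\eta_j$ and $\beta_j(w)=0$ for $w\ge1-\eta_j$. Take numbers $0<\ve_j\le\eta_j$ with $\ve_{j+1}\le\ve_j/2$, to be specified below, and set
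\[
\sigma=\beta\sum_{j\ge2}\ve_j\beta_j .
\]
Then $\sigma$ is smooth, positive and non-increasing. It is constant on each $I_j$, with value at most $2\eta_j$, and $w\sigma(w)$ is constant for $w\le1/8$.

Define $w(s)$ by $s=\int_0^{w}d\xi/\sigma(\xi)$. Each $I_j$ contributes at least $1$ to this integral, so $w$ is a bijection from $[0,\infty)$ to $[0,1)$. Since $w'=\sigma(w)$, it is increasing and concave, and it has the first two properties.

For the third, note that
\[
d'=-2w\sigma(w),\qquad d''=-2\sigma(w)\,\frac{\partial}{\partial w}\big(w\sigma(w)\big).
\]
Let $J_2=[0,1-\eta_2]$ and $J_j=[1-\eta_{j-1},1-\eta_j]$ for $j\ge3$. On $J_j$ we have $\beta_i=0$ for $i<j$ and $\beta_i=1$ for $i>j$. Hence $|d'|+|d''|\le C_j\ve_j$ when $w\in J_j$, with $C_j$ independent of the numbers $\ve_i$. On the same range $\mu(d)$ has a positive lower bound. It now suffices to choose each $\ve_j$ small enough.
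\end{proof}

\subsection{The solutions and their level sets}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Take $w$ and $d$ from Lemma \ref{lem:profile}, and let $U_\pm=F_\pm(d(s),y)$. The domain
\[
\Omega=\{(s,y):s>0,\ |y|<w(s)\}
\]
is unbounded, convex and smooth. Near the origin its boundary is a paraboloid.

For $k\ge1$ choose a smooth concave function $\chi_k$ on $[0,2k+2]$ with $\chi_k(s)=s$ on $[0,k]$, $\chi_k(s)=2k+2-s$ on $[k+2,2k+2]$, and $|\chi_k''|\le2$. Then $|\chi_k'|\le1$ and $w\circ\chi_k$ is concave. So
\[
\Omega_k=\{(s,y):0<s<2k+2,\ |y|<w(\chi_k(s))\}
\]
is a smooth bounded convex domain, and it agrees with $\Omega$ in $\{s\le k\}$. The function $d_k=d\circ\chi_k$ satisfies $|d_k'|+|d_k''|\le\mu(d_k)$. By Lemmas \ref{lem:barrier} and \ref{lem:exist}, applied with the barriers $F_\pm(d_k(s),y)$, there is an $H$-graph $u_k$ over $\Omega_k$, and
\begin{equation}\label{eq:squeeze}
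U_-\le u_k\le U_+\qquad\text{in }\Omega\cap\{s\le k\}.
\end{equation}

The inradius of $\Omega_k$ is at most $1$. By Corollary \ref{cor:inradius} and \eqref{eq:squeeze}, $|Du_k|\le1/U_-$ in $\Omega\cap\{s\le k\}$. Interior elliptic estimates now give a subsequence that converges smoothly on compact subsets of $\Omega$. Its limit $u$ satisfies $\M u=-(n-1)$ and $U_-\le u\le U_+$ in $\Omega$. These inequalities show that $u$ extends continuously by zero to $\partial\Omega$. They also give $\sup u=1$, since $U_+<1$ and $U_-(s,0)\to1$ as $s\to\infty$.

\begin{claim}\label{cl:nonconvex}
For each compact interval $J\subset(0,1)$ there is $k_0$ with the following property. For every $t\in J$ there are two points of $\Omega\cap\{s\le k_0\}$ at which $U_->t$, and at whose midpoint $U_+<t$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:nonconvex}]
The functions $F_\pm$ decrease strictly with $|y|$. For $t\in J$ and small $d$, they take the value $t$ at $|y|=\varrho_\pm(d)$, where
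\[
\varrho_\pm(d)^2=1\mp\tfrac12d^2-\Big(t+\sqrt{d\mp\tfrac12d^2}\Big)^2=1-t^2-2t\sqrt d+O(d).
\]
Here and below, the error terms are uniform in $t\in J$.

For $c\in\{2,3,4\}$ define $s_c$ by $w(s_c)=1-c\eta_j$. Since $w$ is affine on $w^{-1}(I_j)$, the number $s_3$ is the midpoint of $s_2$ and $s_4$. As $d(s_c)=2c\eta_j+O(\eta_j^2)$, we find
\[
\varrho_\pm(d(s_c))=\sqrt{1-t^2}-\gamma\sqrt{c\,\eta_j}+O(\eta_j),\qquad \gamma=\frac{\sqrt2\,t}{\sqrt{1-t^2}} .
\]
Therefore
\[
\frac{\varrho_-(d(s_2))+\varrho_-(d(s_4))}{2}-\varrho_+(d(s_3))
=\gamma\Big(\sqrt3-\frac{\sqrt2+2}{2}\Big)\sqrt{\eta_j}+O(\eta_j).
\]
The constant in brackets is positive. So we can fix $j$ so large that the right-hand side is positive for all $t\in J$.

Let $e\in\R^{n-1}$ be a unit vector. Take the points $(s_2,a_2e)$ and $(s_4,a_4e)$, with $a_c$ slightly smaller than $\varrho_-(d(s_c))$. Both lie in $\Omega$ and satisfy $U_->t$. Their midpoint lies in $\Omega$ by convexity, and there $|y|>\varrho_+(d(s_3))$, so $U_+<t$. Any $k_0\ge s_2$ has the required property.
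\end{proof}

By the claim and \eqref{eq:squeeze}, the set $\{u_k>t\}$ is non-convex for all $t\in J$ as soon as $k\ge k_0$. This is the first part of the theorem. Since $U_-\le u\le U_+$ on all of $\Omega$ and $J$ is arbitrary, $\{u>t\}$ is non-convex for every $t\in(0,1)$. This is the second part.
\end{proof}

\end{document}
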